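\documentclass[12pt,leqno]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb{F}_q}
\def\FF{\mathbb{F}_{q^2}}
\def\f{\F^*}
\def\ff{\FF^*}
\def\e{\varepsilon}
\def\ov{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}

\title{KATZ'S MIXED CHARACTER SUM IDENTITIES\\
FOR ARBITRARY CHARACTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katz factored a mixed character sum arising in quantum physics, and Evans
and Greene proved his identities directly in all odd characteristics. We
extend the identities to a family with two character parameters, valid over
every finite field, and we obtain companion identities for conjugate
arguments in $\FF$. The factors are explicit character sums except in one
configuration, where we prove that no such formula exists in general.
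We also determine when Katz's vector with a nonsquare parameter is a
MUB-balanced state. This gives such states in infinitely many dimensions
$q\equiv 1\pmod 4$ and disproves a conjecture of Appleby, Bengtsson and Dang.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, with $p=2$ allowed, and let $\psi$ be
the canonical additive character of $\F$. Multiplicative characters are
given the value $0$ at nonunits. We write $\e$ for the trivial character,
$\phi$ for the quadratic character of $\f$ when $q$ is odd, $G(\phi)$ for
its Gauss sum, and $\delta(x,y)$ for the Kronecker delta.

A \emph{quadratic algebra} $L$ is either the split algebra $\F\times\F$ or
the field $\FF$. Put $\sigma_L=1$ in the first case and $\sigma_L=-1$ in
the second. Conjugation, norm and trace are denoted by $\ov z$, $Nz$ and
$\Tr z$. The norm one group $L^1$ is cyclic of order $q-\sigma_L$, and
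$z\mapsto z/\ov z$ identifies $L^*/\f$ with $L^1$. For a character $\theta$
of $L^*$, put $G_L(\theta)=\sum_z\theta(z)\psi(\Tr z)$. If $L$ is split, we
write $\theta=(\theta_1,\theta_2)$. For a character $A$ of $\f$, $AN$ means
$A\circ N$.

For odd $q$, $a\in\f$ and $j,k\in\F$, Katz \cite{Katz} considered the sums
\begin{equation}\label{eq:P}
\begin{split}
P(j,k):={}&\delta(j,k)+\phi(-1)\delta(j,-k)\\
&+\frac1{G(\phi)}\sum_{x\in\f}\phi(a/x-x)\psi\bigl(x(j+k)^2+(a/x)(j-k)^2\bigr)
\end{split}
\end{equation}
and found a function $V$ on $\F$ such that
\begin{equation}\label{eq:Katz}
P(j,k)=V(j)V(k),\qquad j,k\in\F.
\end{equation}
For $j\ne0$ it is given by
\begin{equation}\label{eq:V}
V(j)=\frac{\phi(j)}{\sqrt{qM(-a)}}
\sum_{\substack{z\in L\\ Nz=a}}M(z)\psi(j^2\Tr z).
\end{equation}
Here $L=\FF$ and $M$ is an octic character $M_8$ if $q\equiv3\pmod4$, while
$L$ is split and $M=(A_4,\e)$ with $A_4$ quartic if $q\equiv1\pmod4$. Katz
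proved \eqref{eq:Katz} for $p>3$ by means of rigid local systems. Proofs by
Mellin transforms, valid for all odd $p$, were given by Evans \cite{Evans}
for $q\equiv1\pmod4$ and by Evans and Greene \cite{EG} for $q\equiv3\pmod4$.

Our purpose is to free \eqref{eq:Katz} from its restrictions on the
characters, the characteristic and the arguments. Let $K$ and $L$ be
quadratic algebras. Fix $\omega\in K\setminus\F$, and put
\[
f(X)=(X-\omega)(X-\ov\omega)\in\F[X],\qquad b=\Tr\omega.
\]
Let $\chi$ and $\theta$ be characters of $K^*$ and $L^*$ such that
$\chi(r)\theta(r)=1$ for all $r\in\f$. Call the pair $(\chi,\theta)$
\emph{singular} if $\chi=\ov\theta\circ\iota$ for some $\F$-algebra
isomorphism $\iota:K\to L$, or if $\chi=\ov AN$ and $\theta=AN$ for some
character $A$ of $\f$. Otherwise call it \emph{regular}. Define
\[
B(n):=\sigma_L\sum_{\substack{z\in L\\ Nz=n}}\theta(z)\psi(\Tr z),\qquad
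H(s,n):=\frac1q\sum_{t\in\F}\chi(\omega-t)\psi(st)B(nf(t)).
\]
With $\Delta(x):=\theta(x)\psi(bx)$ for $x\in\f$, our sums are
\begin{align*}
Q(x,y)&:=H(x+y,xy)+\Delta(x)\delta(x,y), & x,y&\in\f,\\
Q_2(x)&:=H(\Tr x,Nx)-\Delta(x)\delta(x,\ov x), & x&\in\ff.
\end{align*}

\begin{thm}\label{main}
For every $q$ and every regular pair $(\chi,\theta)$, there is a function
$W$ on $\f$, unique up to sign, such that
\begin{equation}\label{eq:main}
Q(x,y)=W(x)W(y),\qquad x,y\in\f.
\end{equation}

\noindent{\rm(a)} If $L$ is split, put $\Lambda=\chi\cdot\theta_1N$. Then
\[
W(x)=\frac{\theta_1(x)}{\sqrt{\Lambda(\ov\omega-\omega)G_K(\Lambda)}}
\sum_{u\in\F}\Lambda(\omega-u)\psi(xu).
\]

\noindent{\rm(b)} If $L=\FF$ and $K$ is split, write
$\omega=(\omega_1,\omega_2)$, $d=\omega_1-\omega_2$ and
$\Theta=\theta\cdot\chi_1N$. Then
\[
W(x)=\frac{\ov\chi_1(x)\psi(\omega_1x)}{\sqrt{-q\Theta(d)G_L(\ov\Theta)}}
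\sum_{w\in L}\ov\Theta(w)\psi(-dxN(w+1)).
\]

\noindent{\rm(c)} Suppose that $q$ is odd, $f(X)=X^2-4a$, $\chi=\e$ and
$\theta(z)=M(z/\ov z)\phi(Nz)$, where $M$ is any character of $L^*$ for
which $\theta\ne\e$. Then
\[
W(x)=\frac{\phi(x)}{\sqrt{qM(-a)}}
\sum_{\substack{z\in L\\ Nz=a}}M(z)\psi(x\Tr z).
\]
\end{thm}

For $jk\ne0$, Katz's identities are the case of (c) in which $M$ is the
character in \eqref{eq:V}. For that character $B(n)$ is a Sali\'e sum, and
$Q(j^2,k^2)$ collapses to $\phi(jk)P(j,k)$. Theorem \ref{twist} gives the
same collapse with an arbitrary extra character inserted in \eqref{eq:P}.

We also evaluate $Q_2$ as a single sum over $\FF$ for every regular pair
(Theorems \ref{Lsplit} and \ref{conj}). This adds to what is known about
Katz's own sum. Identity \eqref{eq:Katz} evaluates
$\sum_x\phi(a/x-x)\psi(\alpha x+\beta a/x)$ only when $\alpha\beta$ is a
square, and Theorem \ref{companion} supplies all the remaining values.

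Parts (a) and (b) leave out only the configuration $K=L=\FF$. There one
would like a formula of the same shape, namely a character sum divided by
the square root of a product of Gauss sums. Part (c) gives one for
$\chi=\e$ and odd $q$. Theorem \ref{nogo} shows that for general characters
no such formula exists. We do not classify the pairs that admit one.

Amburg, Sharma, Sussman and Wootters \cite{ASSW} arrived at $P$ in
constructing MUB-balanced states in dimensions $q\equiv3\pmod4$, and asked
whether such a state exists for any $q\equiv1\pmod4$. Appleby, Bengtsson
and Dang \cite{ABD} conjectured that in odd prime power dimension the states
of \cite{ASSW} are the only ones, up to the Clifford group. Theorem
\ref{mub} shows that Katz's vector is a counterexample for
$q=9,49,81,121,\dots$.

Several ingredients have antecedents. For prime $q$ and nonsquare $a$,
Kurlberg \cite{Kur} met the twisted sums of Section 7 as kernels of
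projections in the Weil representation, and deduced from multiplicity one
that they factor, without evaluating the factor. The corresponding
eigenvectors for square $a$ were computed by Kurlberg and Rudnick \cite{KR};
they are essentially the Hermite character sums of \cite{Herm}. Similarly,
Theorem \ref{rank} below is the classical multiplicity one property of a
torus in a cuspidal representation of $\mathrm{GL}_2(\F)$, written in the
model of \cite{PS} and proved directly. Identity \eqref{eq:main} is a finite
analogue of the Hille--Hardy formula. When $K$ and $L$ are both split, it is
a confluent relative of the product formula of Tripathi and Barman
\cite{TB}; see also \cite{OS}.

Our proofs are elementary. The main tool is that the Fourier transform of
a conic is a Kloosterman sum (Lemma \ref{conic}). Sections 3--6 treat the
various cases, and Section 7 assembles them.

\section{Sums over quadratic algebras}

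The two lemmas in this section are classical. For $m\in\F$, put
$\Kl(m)=\sum_{r\in\f}\psi(r+m/r)$.

\begin{lem}\label{conic}
Let $E$ be a quadratic algebra, $w\in E$ and $r,n\in\f$. Then
\begin{align}
\sum_{z\in E}\psi(rNz+\Tr(wz))&=\sigma_E\,q\,\psi(-Nw/r),\label{eq:gauss}\\
\sum_{Nz=n}\psi(\Tr(wz))&=q\delta(w,0)+\sigma_E\Kl(nNw).\label{eq:conic}
\end{align}
\end{lem}

\begin{proof}
We have $\sum_z\psi(rNz)=\sigma_Eq$ and
$rNz+\Tr(wz)=rN(z+\ov w/r)-Nw/r$, which gives \eqref{eq:gauss}. For
\eqref{eq:conic}, detect the condition $Nz=n$ by
$q^{-1}\sum_{r\in\F}\psi(r(Nz-n))$ and apply \eqref{eq:gauss} to the terms
with $r\ne0$.
\end{proof}

For odd $q$, let $\rho$ be the quadratic character of $L^1$. Since the
cyclic group $L^*/\f$ has only one character of order 2,
\begin{equation}\label{eq:rho}
\rho(z/\ov z)=\phi(Nz),\qquad
\rho(-1)=(-1)^{(q-\sigma_L)/2}=\sigma_L\phi(-1).
\end{equation}
For split $L$, the next lemma is Sali\'e's evaluation \cite{Sal}.

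\begin{lem}\label{salie}
If $q$ is odd and $\theta$ restricts to $\rho$ on $L^1$, then for $n\in\f$,
\[
B(n)=G(\phi)\sum_{\substack{w\in\F\\ w^2=n}}\theta\phi(w)\psi(2w).
\]
\end{lem}

\begin{proof}
By \eqref{eq:rho}, $\theta(\ov z)=\theta(z)\phi(Nz)$, so $B(n)=0$ for
nonsquare $n$. For $n=w^2$,
\[
B(n)=\sigma_L\theta(w)\sum_{v\in L^1}\rho(v)\psi(w\Tr v).
\]
There are $1+\sigma_L\phi(t^2-4)$ elements $v\in L^1$ of trace $t$. If
$v\ne-1$, then $v=(1+v)/(1+\ov v)$, so $\rho(v)=\phi(t+2)$. Hence
\[
\sum_{\Tr v=t}\rho(v)=\phi(t+2)+\sigma_L\phi(t-2),
\]
and this also holds for $t=-2$ by \eqref{eq:rho}. Summing on $t$ gives
\[
B(n)=G(\phi)\theta\phi(w)\{\psi(2w)+\sigma_L\psi(-2w)\}.
\]
Finally, $\theta\phi(-1)=\sigma_L$.
\end{proof}

For an element $u$ of a quadratic algebra, write
$h_u(X)=X^2-X\Tr u+Nu\in\F[X]$.

\section{Evaluation of $Q$ and $Q_2$ for split $L$}

Let $L$ be split and let $(\chi,\theta)$ be regular. Then
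$\Lambda=\chi\cdot\theta_1N$ is nontrivial on each field factor of $K$, so
$G_K(\Lambda)\ne0$ and
\begin{equation}\label{eq:GK}
\sum_{k\in K}\Lambda(k)\psi(\Tr(kw))=\ov\Lambda(w)G_K(\Lambda),\qquad w\in K.
\end{equation}
The restriction of $\Lambda$ to $\f$ is $\theta_1\ov\theta_2$. Put
$e=\omega-\ov\omega$ and $\gamma=\Lambda(-e)G_K(\Lambda)$. For a quadratic
algebra $E$ and $x\in E^*$, define
\[
F_E(x):=\sigma_E\gamma^{-1}\theta_1(Nx)
\sum_{u\in E}\Lambda(h_u(\omega))\psi(\Tr(xu)).
\]
When $E$ is split, $F_E((x,y))=W(x)W(y)$ with $W$ as in Theorem
\ref{main}(a).

\begin{thm}\label{Lsplit}
For both algebras $E$ and all $x\in E^*$,
\[
F_E(x)=H(\Tr x,Nx)+\sigma_E\Delta(x)\delta(x,\ov x).
\]
Thus Theorem {\rm\ref{main}(a)} holds, and $Q_2=F_{\FF}$.
\end{thm}

\begin{proof}
As in the usual proof of the Hasse--Davenport lifting theorem, we treat the
two algebras together by summing over monic polynomials. Each monic
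quadratic $h\in\F[X]$ equals $h_u$ for exactly two pairs $(E,u)$. For
$n\ne0$, let $F(s,n)$ be the average of $F_E(x)$ over the two pairs with
$h_x=X^2-sX+n$. For $t\in\F$,
\begin{align*}
\sum_{s\in\F}F(s,n)\psi(-st)
&=\frac{\theta_1(n)}{2\gamma}\sum_E\sigma_E\sum_{u\in E}\Lambda(h_u(\omega))
\sum_{Nx=n}\psi(\Tr(x(u-t)))\\
&=\frac{\theta_1(n)}{\gamma}\sum_h\Lambda(h(\omega))
\sum_{r\in\f}\psi(n/r+rh(t)).
\end{align*}
Here we used \eqref{eq:conic}; its delta terms cancel between the two
algebras.

The map $h\mapsto k=h(\omega)$ is a bijection onto $K$, and by interpolation
\begin{equation}\label{eq:interp}
h(X)=f(X)+X\Tr(k/e)-\Tr(k\ov\omega/e).
\end{equation}
By \eqref{eq:GK}, the transform above therefore equals
\[
\theta_1(n)\ov\Lambda(\ov\omega-t)\sum_{r\in\f}
\ov\theta_1\theta_2(r)\psi(n/r+rf(t)).
\]
Since $\ov\Lambda(\ov\omega-t)=\Lambda(\omega-t)\ov\Lambda(f(t))
=\chi(\omega-t)\theta_2(f(t))$, this is $\chi(\omega-t)B(nf(t))$. Fourier
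inversion gives $F(s,n)=H(s,n)$. As $F_E(\ov x)=F_E(x)$, the theorem
follows when $x\ne\ov x$.

For $x\in\f$, we have shown that $\frac12\sum_EF_E(x)=H(2x,x^2)$. By
\eqref{eq:interp}, the roots of $h$ have sum $b-\Tr(k/e)$. Thus
\[
\frac12\sum_E\sigma_EF_E(x)
=\frac{\theta_1(x^2)\psi(bx)}{\gamma}\sum_{k\in K}\Lambda(k)\psi(-\Tr(xk/e))
=\Delta(x).
\]
These two relations give the stated values of $F_E(x)$.
\end{proof}

\section{Evaluation of $Q_2$ and $Q$ for $L=\FF$}

In this section $L=\FF$ and $(\chi,\theta)$ is regular. The first theorem
holds for both choices of $K$.

\begin{thm}\label{conj}
For $x\in\ff$,
\[
Q_2(x)=-\frac{\theta(x)}q\sum_{u\in\FF}
\chi(h_u(\omega))\theta(-f(u))\psi(\Tr(xu)).
\]
\end{thm}

\begin{proof}
Let $S$ be the sum on $u$, and put $Z=\sum_{h_u=f}\psi(\Tr(xu))$.

If $\Tr u=b$, then $h_u=f+m$ with $m\in\F$. The factor
$\chi(h_u(\omega))\theta(-f(u))$ is then $\chi(m)\theta(m)$, which is 1
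unless $h_u=f$. These $u$ contribute $q\psi(bx)\delta(x,\ov x)-Z$ to $S$.

If $\Tr u\ne b$, then $h_u(X)=f(X)+r(X-t)$, where $r\in\f$ and $t$ is the
unique element of $\F$ with $N(u-t)=f(t)$. Taking $X=\omega$ and $X=u$, we
get
\[
\chi(h_u(\omega))\theta(-f(u))=\chi(\omega-t)\theta(u-t).
\]
The only other pairs $(t,u)$ with $N(u-t)=f(t)$ are those with $h_u=f$ and
$t$ arbitrary. For these, $u=\iota(\omega)$ for an isomorphism
$\iota:K\to L$. The character $\chi\cdot(\theta\circ\iota)$ of $K^*/\f$ is
nontrivial, and the elements $\omega-t$ represent the nonidentity classes.
Hence $\sum_t\chi(\omega-t)\theta(u-t)=-1$, and these pairs account exactly
for the term $-Z$. Writing $w=u-t$, we obtain
\[
S=q\psi(bx)\delta(x,\ov x)+\sum_t\chi(\omega-t)\psi(t\Tr x)
\sum_{Nw=f(t)}\theta(w)\psi(\Tr(xw)).
\]
The inner sum is $-\ov\theta(x)B(f(t)Nx)$, and the result follows.
\end{proof}

\begin{thm}\label{Ksplit}
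If $K$ is split, then \eqref{eq:main} holds with $W$ as in Theorem
{\rm\ref{main}(b)}.
\end{thm}

\begin{proof}
Regularity gives $\Theta\ne\e$. Put
$Y(x)=\sum_w\ov\Theta(w)\psi(-dxN(w+1))$. By \eqref{eq:gauss} with
$r=1/(dx)$,
\[
-qY(x)=G_L(\ov\Theta)\sum_z\Theta(z)\psi(Nz/(dx)+\Tr z).
\]
Multiply by $Y(y)$ and put $z=uw$. With $m=Nu/(d^2xy)$, we find that
$-qY(x)Y(y)/G_L(\ov\Theta)$ equals
\begin{equation}\label{eq:YY}
\psi(-dy)\sum_{u\in L^*}\Theta(u)\sum_{w\in L}
\psi\bigl(dy(m-1)Nw+\Tr((u-dy)w)\bigr).
\end{equation}
The term $w=0$ could be included because $\Theta\ne\e$. Set
\[
\kappa=q^2\Theta(d)\chi_1(xy)\psi(-\omega_1(x+y)).
\]

If $m=1$, the inner sum vanishes unless $u=dy$, which forces $x=y$. So these
terms contribute
$q^2\Theta(dx)\psi(-dx)\delta(x,y)=\kappa\Delta(x)\delta(x,y)$.

If $m\ne1$, define $t\in\F$ and $v\in L$ by
\[
\omega_1-t=\frac{dm}{m-1},\qquad \omega_2-t=\frac d{m-1},\qquad
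v=\frac u{m-1}.
\]
This is a bijection onto the pairs $(t,v)$ with $Nv=xyf(t)\ne0$, and
\[
\Theta(u)=\Theta(d)\chi_1(xy)\chi(\omega-t)\theta(v).
\]
By \eqref{eq:gauss}, the inner sum in \eqref{eq:YY} times $\psi(-dy)$ is
$-q\psi(\Tr v+(t-\omega_1)(x+y))$. So these terms contribute
$\kappa H(x+y,xy)$. Thus \eqref{eq:YY} equals $\kappa Q(x,y)$, as required.
\end{proof}

\section{Factorization of $Q$ for $K=L=\FF$}

In this section $K=L=\FF$ and $\theta$ is nontrivial on $L^1$, so that
$\sum_{Nv=n}\theta(v)=0$ for every $n$. The pair $(\chi,\theta)$ may be
singular. This happens exactly when one of the two distinct characters
$\chi\theta$, $\chi\theta^q$ of the group $C=K^*/\f$ is trivial.

The elements $1$ and $\omega-t$ $(t\in\F)$ represent $C$. For $g\in C$,
define a matrix $R(g)$, indexed by $x,y\in\f$, by $R(1)=I$ and
\[
R(\omega-t)_{x,y}=\frac{\chi(\omega-t)\psi(t(x+y))B(xyf(t))}{q\Delta(y)}.
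\]
Then
\begin{equation}\label{eq:sumR}
\sum_{g\in C}R(g)_{x,y}=Q(x,y)/\Delta(y).
\end{equation}

\begin{thm}\label{rank}
The map $R$ is a representation of $C$. The matrix $(Q(x,y))$ has rank one
if $(\chi,\theta)$ is regular, and vanishes otherwise.
\end{thm}

\begin{proof}
For $\alpha,\beta\in\f$ and $r\in\F$, put
\[
J=\sum_{y\in\f}\ov\theta(y)\psi(-ry)B(\alpha y)B(\beta y).
\]
Write the summation variables in the two factors $B$ as $vw$ and $\ov w$.
Then
\[
J=\theta(\beta)\sum_{Nv=\alpha/\beta}\theta(v)
\sum_{w\in L}\psi(-rNw/\beta+\Tr((v+1)w)),
\]
the added term $w=0$ contributing nothing. By \eqref{eq:gauss},
\[
J=\begin{cases}
q\theta(r)\psi((\alpha+\beta)/r)B(\alpha\beta/r^2)&\text{if }r\ne0,\\
q^2\theta(-\beta)\delta(\alpha,\beta)&\text{if }r=0.
\end{cases}
\]
The $(x,x')$ entry of $R(\omega-t_1)R(\omega-t_2)$ is
\[
\frac{\chi((\omega-t_1)(\omega-t_2))\,\psi(t_1x+t_2x')\,J}{q^2\Delta(x')},
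\]
with $\alpha=xf(t_1)$, $\beta=x'f(t_2)$ and $r=b-t_1-t_2$. If $r=0$, then
$(\omega-t_1)(\omega-t_2)=-f(t_1)=-f(t_2)$, and the entry is
$\delta(x,x')$. If $r\ne0$, write $(X-t_1)(X-t_2)=f(X)+r(X-t)$. Then
\[
(\omega-t_1)(\omega-t_2)=r(\omega-t),\quad t_i+f(t_i)/r=t,\quad
f(t_1)f(t_2)=r^2f(t),
\]
and the entry is $R(\omega-t)_{x,x'}$. Thus $R$ is a representation.

The trace of $R(\omega-t)$ is
\[
-\frac{\chi(\omega-t)}q\sum_{Nw=f(t)}\theta(w)
\sum_{x\in\F}\psi(x(2t-b+\Tr w)),
\]
where again the term $x=0$ contributes nothing. Only $w=\omega-t$ and
$w=\ov\omega-t$ survive, so this trace is
$-\chi\theta(\omega-t)-\chi\theta^q(\omega-t)$. Also $R(1)$ has trace $q-1$.
Hence the idempotent $(q+1)^{-1}\sum_gR(g)$ has trace 1 in the regular case
and trace 0 in the singular case. Now use \eqref{eq:sumR}.
\end{proof}

A symmetric complex matrix of rank one has the form $(W(x)W(y))$, so
\eqref{eq:main} holds for regular pairs. The next theorem shows that $W$
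need not have a formula like those in Theorem \ref{main}. Say that a number
has \emph{Katz form} if it equals $S/\tau$, where $S$ lies in a cyclotomic
field and $\tau^2$ is the product of a nonzero rational number, a root of
unity, and integer powers of Gauss sums over finite fields of
characteristic $p$.

\begin{thm}\label{nogo}
Let $\ell$ be an odd prime with $\ell\mid q+1$ and $\ell^2\nmid q+1$.
Suppose that $\theta$ has order prime to $\ell$ and that
$\chi=\eta\ov\theta$, where $\eta$ is a character of $C$ of order $\ell$.
Then $(\chi,\theta)$ is regular, and some value $W(x)$ does not have Katz
form.
\end{thm}

\begin{proof}
Both $\chi\theta$ and $\chi\theta^q$ have order divisible by $\ell$, so the
pair is regular. Fix a valuation $v$ of $\ov{\mathbb Q}$ with $v(\ell)=1$.
For a matrix, let $v$ denote the least valuation of an entry.

Let $R_0$ be the representation attached to the singular pair
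$(\ov\theta,\theta)$, so that $R=\eta R_0$. Its entries are $v$-integral and
lie in a cyclotomic field unramified at $\ell$. Write
$C=C'\times\langle g\rangle$ with $g$ of order $\ell$, and put
\[
T=R_0(g),\qquad \Pi=\frac1{|C'|}\sum_{c\in C'}R_0(c),\qquad \zeta=\eta(g).
\]
Then $\Pi$ is a $v$-integral idempotent commuting with $T$. Theorem
\ref{rank}, applied to the singular pair, gives
$\Pi\sum_{i=0}^{\ell-1}T^i=0$. Therefore
\[
\bigl(Q(x,y)/\Delta(y)\bigr)=|C'|\,\Pi\sum_{i=0}^{\ell-1}(\zeta^i-1)T^i.
\]
In particular $\Pi\ne0$. After division by $|C'|(\zeta-1)$, the right side
is congruent modulo $\zeta-1$ to $D=\Pi\sum_{i=0}^{\ell-1}iT^i$.

We claim that $v(D)=0$. Otherwise $D/\ell$ is $v$-integral, since $v(D)$ is
an integer or $\infty$. Now $(T-I)D=\ell\Pi$, so
\[
\Pi=\Pi^\ell=(T-I)^\ell(D/\ell)^\ell\equiv(T^\ell-I)(D/\ell)^\ell=0
\pmod\ell.
\]
This is impossible for a nonzero idempotent, and the claim follows.

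Thus $(Q(x,y))$ has valuation $v(\zeta-1)=1/(\ell-1)$, and some $x$
satisfies
\[
v(W(x))=\frac1{2(\ell-1)}.
\]
This number is not in the group $\Gamma=(\ell-1)^{-1}\mathbb Z[1/\ell]$. On
the other hand, every nonzero element of a cyclotomic field has valuation in
$\Gamma$. Gauss sums in characteristic $p$ divide a power of $p$, so
$v(\tau)\in\frac12\mathbb Z\subset\Gamma$. Hence $W(x)$ does not have Katz
form.
\end{proof}

\section{Product of two norm-restricted Gauss sums}

Assume the hypotheses of Theorem \ref{main}(c), so that $\Delta=1$. Define
$\nu:\ff\to L^1$ by $\nu(z)=z/\ov z$ if $L=\FF$, and by
$\nu(z)=(Nz/a,\,a/Nz)$ if $L$ is split.

\begin{thm}\label{kloos}
Identity \eqref{eq:main} holds with $W$ as in Theorem {\rm\ref{main}(c)}.
Moreover, for $x\in\ff$,
\begin{equation}\label{eq:Q2M}
Q_2(x)=-\frac{M(-1)\phi(Nx)}q\sum_{z\in\ff}M(\nu(z))\psi(\Tr(x(z+a/z))).
\end{equation}
\end{thm}

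\begin{proof}
We express all the sums in terms of
\[
\Sigma(s,n):=\sigma_L\sum_{v\in L^1}M(v)\Kl\bigl(a(s^2-2n+n\Tr v)\bigr).
\]
In the definition of $B$, write $z=\lambda u$, where $u$ runs through
representatives of $L^*/\f$. With $d=Nu/n$, this gives
\[
qH(s,n)=\sigma_L\sum_u\theta(u)
\sum_{\substack{t,\lambda\in\F\\ t^2-d\lambda^2=4a}}\psi(st+\lambda\Tr u).
\]
The terms with $\lambda=0$ could be included because $\sum_u\theta(u)=0$.
By \eqref{eq:conic} for the algebra $\F[X]/(X^2-d)$, the inner sum is
\[
q\delta(s,0)\delta(\Tr u,0)+\phi(d)\Kl\bigl(a(s^2-(\Tr u)^2/d)\bigr).
\]
Put $v=-u/\ov u$. Then $(\Tr u)^2/d=n(2-\Tr v)$ and
$\theta(u)\phi(d)=M(-v)\phi(n)$. Also $\Tr u=0$ exactly when $v=1$, and
then $\theta(u)=\sigma_LM(-1)\phi(-1)$ by \eqref{eq:rho}. Hence
\begin{equation}\label{eq:HSigma}
qH(s,n)=M(-1)\{\phi(n)\Sigma(s,n)+q\phi(-1)\delta(s,0)\}.
\end{equation}

Let $S(x)=\sum_{Nz=a}M(z)\psi(x\Tr z)$. Write the summation variables in
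$S(x)$ and $S(y)$ as $vw$ and $\ov w$. By \eqref{eq:conic},
\begin{align*}
S(x)S(y)&=M(a)\sum_{v\in L^1}M(v)\sum_{Nw=a}\psi(\Tr((xv+y)w))\\
&=M(a)\{\Sigma(x+y,xy)+q\delta(x,-y)+qM(-1)\delta(x,y)\}.
\end{align*}
Multiplying by $\phi(xy)/(qM(-a))$ and comparing with \eqref{eq:HSigma}, we
get $W(x)W(y)=H(x+y,xy)+\delta(x,y)$.

Now let $x\in\ff$, $s=\Tr x$ and $n=Nx$. We claim that for $v\in L^1$,
\[
\sum_{\nu(z)=v}\psi(\Tr(x(z+a/z)))
=q\delta_v-\sigma_L\Kl\bigl(a(s^2-2n+n\Tr v)\bigr),
\]
where $\delta_v=1$ if $v=\pm1$ and $\ov x=-vx$, and $\delta_v=0$ otherwise.
If $L$ is split and $v=(r,1/r)$, the sum is
$\sum_{Nz=ar}\psi(\Tr((x+\ov x/r)z))$, and the claim follows from
\eqref{eq:conic}. If $L=\FF$ and $v=u/\ov u$, the sum is
\[
\sum_{\lambda\in\f}\psi(\alpha\lambda+a\beta/\lambda)
=\Kl(a\alpha\beta)+q\delta(\alpha,0)\delta(\beta,0),
\]
where $\alpha=\Tr(xu)$ and $\beta=\Tr(x/u)$. Here
$\alpha\beta=s^2-2n+n\Tr v$, and $\alpha=\beta=0$ exactly when
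$v=1/v=-\ov x/x$. This proves the claim.

The sum on $z$ in \eqref{eq:Q2M} is therefore
\[
-\Sigma(s,n)+q\delta(s,0)+qM(-1)\delta(x,\ov x).
\]
If $s=0$, then $x^2$ is a nonsquare in $\F$, so $\phi(n)=-\phi(-1)$. Now
\eqref{eq:Q2M} follows from \eqref{eq:HSigma}.
\end{proof}

\section{Proof of Theorem \ref{main} and of the twisted Katz identities}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a), (b) and (c) are contained in Theorems \ref{Lsplit}, \ref{Ksplit}
and \ref{kloos}. It remains to prove \eqref{eq:main} when $K=L=\FF$. If
$\theta$ is nontrivial on $L^1$, this follows from Theorem \ref{rank}.
Otherwise $\theta=AN$, and $B(n)=A(n)\Kl(n)$ by \eqref{eq:conic}. Then $Q$
is unchanged when $L$ is replaced by the split algebra and $\theta$ by
$(A,A)$. The new pair is regular, so (a) applies. Uniqueness up to sign is
clear.
\end{proof}

Regularity cannot be omitted. If $q=3$, $K$ and $L$ are split,
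$\omega=(1,-1)$ and $\chi=\theta=\e$, then $Q(x,x)=5/3$ and
$Q(x,-x)=-1/3$, so $(Q(x,y))$ has rank two.

From now on let $q$ be odd. Take $K=\F[X]/(X^2-a)$, write $\sqrt a$ for the
class of $X$, and put $\omega=-2\sqrt a$. For a character $\xi$ of $K^1$,
define
\begin{multline*}
P_\xi(j,k):=\delta(j,k)+\xi(-1)\phi(-1)\delta(j,-k)\\
+\frac1{G(\phi)}\sum_{\substack{x\in\f\\ x^2\ne a}}
\xi\Bigl(\frac{\sqrt a+x}{\sqrt a-x}\Bigr)\phi(a/x-x)
\psi\bigl(x(j+k)^2+(a/x)(j-k)^2\bigr).
\end{multline*}
Thus $P_\e=P$. The definition also makes sense for $j\in\FF$ and $k=\ov j$,
since then $(j\pm k)^2\in\F$.

Extend $\xi$ to a character $\chi$ of $K^*$, and choose $L$ with
$\sigma_L=\xi(-1)\phi(-1)$. By \eqref{eq:rho}, $\ov\chi$ and $\rho$ agree on
$\f\cap L^1=\{\pm1\}$. So there is a character $\theta$ of $L^*$ that equals
$\ov\chi$ on $\f$ and $\rho$ on $L^1$.

\begin{thm}\label{twist}
If $\xi$ does not have order $2$, then $(\chi,\theta)$ is regular, and
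\[
P_\xi(j,k)=V_\xi(j)V_\xi(k)\quad(j,k\in\f),\qquad
V_\xi(j):=\ov\theta\phi(j)W(j^2).
\]
Moreover, $P_\xi(j,\ov j)=\ov\theta\phi(Nj)Q_2(j^2)$ for $j\in\FF$ with
$j^2\notin\F$.
\end{thm}

\begin{proof}
Since $\theta=\rho$ on $L^1$, the character $\theta$ is not of the form
$AN$, and $\chi=\ov\theta\circ\iota$ would force $\xi$ to have order 2. So
the pair is regular.

In both assertions $jk\in\f$, where $k=\ov j$ in the second. By Lemma
\ref{salie},
\[
H(j^2+k^2,j^2k^2)=\frac{G(\phi)}q\sum_{t^2-w^2=4a}
\chi(\omega-t)\theta\phi(jkw)\psi(t(j^2+k^2)+2jkw).
\]
Parametrize the conic by $t=x+a/x$, $w=x-a/x$ with $x\in\f$. The argument of
$\psi$ becomes $x(j+k)^2+(a/x)(j-k)^2$. For $w\ne0$,
\[
\chi(\omega-t)\theta(w)=\chi\Bigl(\frac{\omega-t}w\Bigr)
=\xi\Bigl(\frac{\sqrt a+x}{\sqrt a-x}\Bigr),\qquad
\frac{G(\phi)\phi(w)}q=\frac{\phi(a/x-x)}{G(\phi)}.
\]
This proves the second assertion, where the delta terms vanish. For
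$j,k\in\f$ we also have
\[
\Delta(j^2)\delta(j^2,k^2)
=\theta\phi(jk)\{\delta(j,k)+\xi(-1)\phi(-1)\delta(j,-k)\}.
\]
Hence $Q(j^2,k^2)=\theta\phi(jk)P_\xi(j,k)$, and Theorem \ref{main} applies.
\end{proof}

Theorem \ref{nogo} applies to these single sums when $a$ is a nonsquare and
$\xi$ has order $2\ell$, since $\theta$ can then be chosen of 2-power order.
For example, if $q=11$ and $\xi$ has order 6, some value of $V_\xi$ does not
have Katz form.

Now take $\xi=\e$ and $\chi=\e$, and let $L$ and $M$ be as in \eqref{eq:V}.
The character $\theta(z)=M(z/\ov z)\phi(Nz)$ is the quartic character
$M_8^{5-q}$ if $q\equiv3\pmod4$, and is $(\ov A_4,A_4)$ if
$q\equiv1\pmod4$. In both cases $\theta(z/\ov z)=\theta^2(z)=\phi(Nz)$, so
$\theta=\rho$ on $L^1$. Theorems \ref{twist} and \ref{main}(c) thus give
\eqref{eq:Katz} for $jk\ne0$. When $q\equiv3\pmod4$, both sides of
\eqref{eq:Katz} are odd in each variable and so vanish for $jk=0$; this
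recovers the whole of the main result of \cite{EG}. The companion identity
is as follows.

\begin{thm}\label{companion}
Let $j\in\FF$ with $j^2\notin\F$. Then
\[
P(j,\ov j)=-\frac cq\sum_{z\in\ff}M_4(z)\psi(\Tr(z+aj^4/z)),
\]
where $M_4=M_8^{1-q}$ and $c=\phi(2)$ if $q\equiv3\pmod4$, while $M_4=A_4N$
and $c=\ov A_4(-a)$ if $q\equiv1\pmod4$.
\end{thm}

\begin{proof}
By Theorem \ref{twist}, $P(j,\ov j)=\phi(Nj)Q_2(j^2)$. Since
$M_8(-1)=(-1)^{(q^2-1)/8}=\phi(2)$, we have $M(-1)M(\nu(z))=cM_4(z)$ in both
cases. Apply \eqref{eq:Q2M}, replace $z$ by $z/j^2$, and use
$M_4(j^2)=\phi(Nj)$.
\end{proof}

\noindent\textit{Remark:}
Together with \eqref{eq:Katz}, this evaluates
$\sum_{x\in\f}\phi(a/x-x)\psi(\alpha x+\beta a/x)$ for all
$\alpha,\beta\in\F$. Indeed, replacing $x$ by $x/r$ changes
$(a,\alpha,\beta)$ to $(ar^2,\alpha/r,\beta/r)$ at the cost of a factor
$\phi(r)$. So we may assume that $\alpha=1$, or that $\alpha=0$ and
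$\beta\in\{0,1\}$. Then take $j,k=(\sqrt\alpha\pm\sqrt\beta)/2$.

\section{Katz's vector as a MUB-balanced state}

The standard complete set of mutually unbiased bases of $\mathbb C^{\F}$
consists of the coordinate basis and the $q$ bases $\{e_{m,r}:r\in\F\}$,
$m\in\F$, where
\[
e_{m,r}(j)=q^{-1/2}\psi(2mj^2+rj).
\]
A unit vector $u$ is \emph{MUB-balanced} \cite{ASSW} if the multiset of
probabilities $|\langle u,e\rangle|^2$, with $e$ running through a basis, is
the same for all $q+1$ bases.

Write $P_a$ for the sum \eqref{eq:P}, and let $a$ be a nonsquare. Replacing
$x$ by $-x$ shows that $P_a(j,k)$ is real. Also
\[
\sum_{j\in\F}P_a(j,j)=q+\phi(-1)+\sum_{x\in\f}\phi(a-x^2)=q+1.
\]
We use \eqref{eq:Katz} for all $j,k\in\F$, as proved in \cite{Evans} and
\cite{EG}. It follows that $u=V/\sqrt{q+1}$ is a real unit vector.

The case $q\equiv3\pmod4$ of the next theorem is in \cite{ASSW} and
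\cite{ABD}. The additional symmetry that we use is the Frobenius
automorphism of $\F$.

\begin{thm}\label{mub}
Let $q$ be a power of an odd prime $p$, and let $a\in\f$ be a nonsquare.
Then $V/\sqrt{q+1}$ is MUB-balanced if and only if $p\equiv3\pmod4$.
\end{thm}

\begin{proof}
For $c\in\f$, replacing $x$ by $cx$ in the definition of $P_{ac^2}$ gives
\begin{equation}\label{eq:diag}
P_{ac^2}(r,r)=1+\phi(-1)\delta(r,0)
+\frac{\phi(c)}{G(\phi)}\sum_{x\in\f}\phi(a/x-x)\psi(4cxr^2).
\end{equation}
By \eqref{eq:Katz},
\[
(q+1)|\langle u,e_{m,r}\rangle|^2
=\frac1q\sum_{j,k\in\F}P_a(j,k)\psi(2m(j^2-k^2)+r(j-k)).
\]
The delta terms in \eqref{eq:P} contribute $1+\phi(-1)\delta(r,0)$. For the
other terms, put $\alpha=j+k$, $\beta=j-k$ and $c_m=1/(16(m^2-a))$.
Completing squares, we have
\[
\sum_{\alpha,\beta\in\F}\psi(x\alpha^2+2m\alpha\beta+(a/x)\beta^2+r\beta)
=q\phi(c_m)\psi(4c_mxr^2).
\]
Hence by \eqref{eq:diag},
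\[
(q+1)|\langle u,e_{m,r}\rangle|^2=P_{ac_m^2}(r,r).
\]
Let $\mathcal D(a)$ be the multiset $\{P_a(r,r):r\in\F\}$. Then $u$ is
MUB-balanced exactly when $\mathcal D(ac_m^2)=\mathcal D(a)$ for all $m$.
By \eqref{eq:diag} and the relation $\psi(y^p)=\psi(y)$,
\begin{equation}\label{eq:sym}
P_{ad^4}(r,r)=P_a(dr,dr)\quad(d\in\f),\qquad P_{a^p}(r^p,r^p)=P_a(r,r).
\end{equation}

Suppose that $p\equiv3\pmod4$. Then $a^{(p-1)/2}$ is a nonsquare, so each
$c_m$ has the form $d^2$ or $a^{(p-1)/2}d^2$. Thus $ac_m^2$ equals $ad^4$ or
$a^pd^4$, and $\mathcal D(ac_m^2)=\mathcal D(a)$ by \eqref{eq:sym}.

Suppose that $p\equiv1\pmod4$ and that $u$ is MUB-balanced. Since the values
at $r$ and $-r$ agree, $P_a(0,0)$ is the only member of $\mathcal D(a)$ of
odd multiplicity, and similarly for each $ac_m^2$. So
$P_{ac_m^2}(0,0)=P_a(0,0)$ for all $m$. Some $c_m$ is a nonsquare, because
$\sum_m\phi(m^2-a)=-1$. Then \eqref{eq:diag} forces
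$\sum_x\phi(ax-x^3)=0$. But with $h=(q-1)/2$, the image of this integer in
$\F$ is
\[
\sum_{x\in\F}(ax-x^3)^h=-\binom h{h/2}(-a)^{h/2}.
\]
The base $p$ digits of $h$ all equal $(p-1)/2$, and those of $h/2$ all equal
$(p-1)/4$. By Lucas's theorem the binomial coefficient is prime to $p$, a
contradiction.
\end{proof}

In particular, MUB-balanced states exist in every dimension $q=p^{2n}$ with
$p\equiv3\pmod4$. These dimensions are congruent to 1 modulo 4, so this
answers the question in \cite{ASSW} and disproves the conjecture in
\cite{ABD}. For $q=9$, each of the ten bases has five outcomes of
probability $1/5$ and four of probability $0$. We do not know whether
MUB-balanced states of another kind exist when $p\equiv1\pmod4$.

\end{document}
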